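\documentclass[aps,pre,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp rates for the approximation of the XY model on a random graph\\ by a $q$-state clock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Disordered XY models on sparse graphs are usually solved by allowing each spin only $q$ directions. Numerical solutions of the cavity equations have suggested that the resulting error on the free energy decays exponentially in $q$ at positive temperature, and as a stretched exponential at $T=0$. We derive rigorous bounds, which need no replica ansatz, and find that both laws have to be changed. At $T=1/\beta>0$ the error is at most $(\beta/2)^q e^{O(\sqrt q)}/q!$ for any disorder and in any phase, and the ferromagnet attains this rate.

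At $T=0$ the convergence is only algebraic. For $\pm J$ couplings on a random $3$-regular graph the error is of order exactly $q^{-2}$, with a prefactor that stays bounded away from zero however weak the disorder is. The order $q^{-2}$ is also exact for the gauge glass, at any disorder strength and on any graph with bounded degrees and mean degree above two. The crossover between the two regimes takes place at $T\sim q^{-2}$, up to a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Spin glasses with continuous variables are much harder to solve on sparse graphs than their Ising counterparts, because each cavity message is a whole function. In practice one restricts the spins to a finite set of directions, so that the XY model becomes the $q$-state clock model. It is then important to know how large $q$ has to be.

This question was studied in Ref.~\cite{ML} for four-spin interactions, and by Lupo and Ricci-Tersenghi~\cite{LR,Thesis} for two-spin interactions on random regular graphs. The latter authors solved the replica symmetric (RS) cavity equations at degree $c=3$. They fitted the error on the free energy with $\exp(-q/q^*)$ at $T>0$, and with $\exp[-(q/q^*)^{1/2}]$ at $T=0$. They also gave an argument against a power law for the single integrals that describe the paramagnetic phase, while noting that they had no proof of the rate. The discretization has since been used for XY models in a field~\cite{GT,RF} and for the search of ground states~\cite{Soft}, and it has been extended to Heisenberg spins~\cite{Heis}.

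The rigorous literature deals with neighboring problems. Discretized ferromagnets on regular lattices have been studied in Refs.~\cite{FS,EKO,COR}, and the scale $\beta\sim q^2$ is discussed in Ref.~\cite{EKO}. Rounding continuous phases to roots of unity at a relative cost $O(q^{-2})$ is standard in complex quadratic optimization~\cite{ZH,SZY}. Such a bound does not say whether a spin glass, which can choose among very many low-energy states, is able to do much better. The fits of Ref.~\cite{LR} suggest that it is. To our knowledge no lower bound has been available.

Here we determine the rates for the true free energy of a sample, so that the results also hold where replica symmetry is broken. At $T>0$ the convergence is factorial, hence faster than any exponential (Theorem~\ref{th:pos}). Our main result concerns $T=0$, where the error is of order exactly $q^{-2}$. We prove this for bimodal couplings at $c=3$, the degree used in the numerical work of Ref.~\cite{LR} (Theorem~\ref{th:pm}), and for the gauge glass at every degree $c\ge3$ (Theorem~\ref{th:gg}). The stretched exponential is therefore not the asymptotic law of the ground-state energy.

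Both zero-temperature proofs show that a clock ground state cannot balance the torques acting on its spins. In the gauge glass this follows from changing one random phase at a time. With bimodal couplings no such small change of the disorder is available, and we use the randomness of the graph through an entropy inequality of Backhausz and Szegedy~\cite{BS}. Those authors used entropy inequalities to show that approximate eigenvectors of random regular graphs cannot concentrate on a bounded number of values. Our application, to a nonlinear equation and uniformly in the number of values, is in the same spirit.

The paper is organized as follows. Sec.~\ref{sec:models} defines the models. In Sec.~\ref{sec:pos} we treat positive temperatures. In Sec.~\ref{sec:zero} we move to zero temperature, first with bimodal couplings and then in the gauge glass, and we discuss the crossover. Two appendices collect the counting estimates.

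\section{The models}
\label{sec:models}

\subsection{XY model and $q$-state clock model}

Let $G$ be a simple graph with $N$ vertices, edge set $\mE$ and degrees at most $c$. We consider
\begin{equation}
\mH(\theta)=-\sum_{\langle ij\rangle}\cos X_{ij}\,,\qquad X_{ij}=\theta_i-\theta_j-\omega_{ij}\,,
\end{equation}
with quenched phases $\omega_{ij}=-\omega_{ji}$. Angles are taken modulo $2\pi$. In the XY model each $\theta_i$ runs over the circle, while in the clock model it is a multiple of
\[
\eps=2\pi/q\,.
\]
The partition functions $Z_\infty$ and $Z_q$ are the averages of $e^{-\beta\mH}$ over the uniform probability measure on the respective configurations. We set $f_q=-(T/N)\ln Z_q$, and we denote by $e_q=\min\mH/N$ its value at $T=0$; likewise for $f_\infty$ and $e_\infty$. The normalization of Ref.~\cite{LR} adds $-T\ln2\pi$ to both free energies and gives the same difference. The two models are always compared on the same sample.

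We will often use the inequality
\begin{equation}
-\cos(X+\xi)\le-\cos X+\xi\sin X+\xi^2/2\,.
\label{eq:taylor}
\end{equation}

\subsection{Random graphs and disorder}

Following Ref.~\cite{LR}, we focus on uniformly random $c$-regular graphs (RRG) and on two kinds of disorder, both independent from edge to edge.

In the \emph{bimodal} case $\omega_{ij}=0$ with probability $p\in[1/2,1]$, and $\omega_{ij}=\pi$ otherwise. This corresponds to couplings $J_{ij}=\cos\omega_{ij}=\pm1$.

In the \emph{gauge glass} $\omega_{ij}=0$ with probability $1-\Delta$, and otherwise $\omega_{ij}$ is uniform. The uniform law may be the one on the $q$ clock angles, as in Ref.~\cite{LR}, or the one on the circle. Our results hold for both.

``With high probability'' (w.h.p.) and $o(1)$ refer to $N\to\infty$ at fixed $q$. We recall that the expected number of cycles of any fixed length in a RRG is bounded, and that a RRG is obtained by pairing half-edges at random and conditioning on an event whose probability has a positive limit~\cite{Boll}.

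\section{Convergence at positive temperature}
\label{sec:pos}

Let $I_n=I_{-n}$ be the modified Bessel functions, defined by $e^{y\cos\theta}=\sum_{n\in\mathbb Z}I_n(y)e^{in\theta}$. For $y>0$ they are positive and decreasing in $|n|$, and their power series gives
\begin{equation}
\frac{(y/2)^{n}}{n!}\le I_n(y)\le e^{y}\,\frac{(y/2)^{n}}{n!}\qquad(n\ge0)\,.
\label{eq:bessel}
\end{equation}

\begin{theorem}
\label{th:pos}
Let $G$ have degrees at most $c$, and let the phases be arbitrary.

(i) For all $T\ge0$, $|f_q-f_\infty|\le\pi^2c/(4q^2)$.

(ii) Let $T>0$ and $\Lambda=\int_0^q\operatorname{arsinh}(s/\beta c)\,ds$. If $\Lambda\ge2$, then $|f_q-f_\infty|\le4Te^{-\Lambda}$.

(iii) If $G$ has no triangles, there are $C$ and $q_0$, depending only on $\beta$ and $c$, such that
\begin{equation}
|f_q-f_\infty|\le\frac{(\beta/2)^q}{q!}\,e^{C\sqrt q}\qquad(q\ge q_0)\,.
\label{eq:factorial}
\end{equation}
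On a RRG the same bound holds w.h.p., up to an additive $o(1)$.

(iv) If $G$ is connected and all phases vanish, then $f_\infty-f_q\ge T(1-1/N)\ln[1+I_q(\beta)/I_0(\beta)]$ for all $T>0$.
\end{theorem}

By (iv) and Eq.~(\ref{eq:bessel}), the rate~(\ref{eq:factorial}) is sharp at every temperature, up to the factor $e^{O(\sqrt q)}$. It is also the rate of the paramagnetic solution of Ref.~\cite{LR}, for which $f_\infty-f_q=(cT/2)\ln[\sum_kI_{kq}(\beta)/I_0(\beta)]$. Thus no ordered phase, glassy or not, can slow down the leading behavior.

\subsection{A bound for all temperatures}

Part (i) is the usual rounding argument, combined with the Gibbs variational principle. The latter states that $Nf$ is the minimum, over probability measures, of the mean energy plus $T$ times the relative entropy with respect to the uniform measure.

Take the XY Gibbs measure or, at $T=0$, a ground state with a uniformly random global rotation. Round each angle to the nearest multiple of $\eps$. This does not increase the relative entropy. Given $\theta_i-\theta_j$, rotation invariance implies that the change $\xi$ of $X_{ij}$ has zero mean and takes at most two values, a distance $\eps$ apart. Hence $\E\xi^2\le\eps^2/4$, and by Eq.~(\ref{eq:taylor}) the mean energy grows by at most $\eps^2/8$ per edge.

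Conversely, take the clock Gibbs measure and add to each angle an independent noise, uniform in $[-\eps/2,\eps/2]$. The relative entropy is unchanged, and the mean energy grows by at most $\eps^2/12$ per edge. Since $|\mE|\le cN/2$, part (i) follows.

\subsection{Factorial convergence}

We discretize the spins one at a time. Let $Z^A$ and $\langle\cdot\rangle_A$ refer to the model where only the spins in the set $A$ are discrete. For $i\notin A$, Poisson summation, which is the classical tool for the trapezoidal rule~\cite{TW}, gives
\begin{equation}
\frac{Z^{A\cup\{i\}}}{Z^A}=1+\sum_{k\ne0}\langle e^{ikq\theta_i}\rangle_A\,.
\label{eq:poisson}
\end{equation}
The ratio $Z_q/Z_\infty$ is a product of $N$ such factors.

Given all the other spins, $\theta_i$ has a density proportional to $e^{y\cos(\theta_i-\phi)}$ with $y\le\beta c$. Its $n$th Fourier coefficient has modulus $I_n(y)/I_0(y)$. Shifting the contour of integration by $it$, with $t>0$, we get
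\[
I_n(y)\le e^{-|n|t}I_0(y\cosh t)\le e^{-|n|t+\beta c(\cosh t-1)}I_0(y)\,.
\]
For $\sinh t=q/\beta c$ one has $qt-\beta c(\cosh t-1)=\Lambda$, so the $k$th term in Eq.~(\ref{eq:poisson}) has modulus at most $e^{-|k|\Lambda}$. If $\Lambda\ge2$, the logarithm of each factor is then at most $2/(e^\Lambda-3)\le4e^{-\Lambda}$ in modulus. This proves (ii).

To prove (iii) we also integrate over the neighbors of $i$. If $i$ belongs to no triangle, they do not interact with each other. Given the remaining spins, the density of $\theta_i$ is thus proportional to $g=\prod_{j\in\partial i}g_j$, where
\[
g_j(\theta)=\int\rho_j(d\phi)\,e^{\beta\cos(\theta-\phi-\omega_{ij})}\,.
\]
Here $\rho_j$ is a probability measure, on the circle or on the clock angles, proportional to $e^{y\cos(\phi-\phi_0)}$ with $y\le2\lambda\equiv\beta c$.

Let $d(n)$ be the distance from $n$ to the nearest multiple of $q$. The Fourier coefficient $\hat\rho_j(n)$ is a sum of terms of modulus $I_k(y)$, over distinct $k$ with $|k|\ge d(n)$, divided by a normalization which is at least $e^{-y}$. By Eq.~(\ref{eq:bessel}),
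\[
|\hat\rho_j(n)|\le2e^{5\lambda}\lambda^{d(n)}/d(n)!\,.
\]
Let $z=(q!)^{1/q}$, so that $q/e\le z\le3q/4$. Define $t$ by $(\beta/2)e^t=z$; it is positive for large $q$. Since $|\hat g_j(n)|=I_n(\beta)|\hat\rho_j(n)|$, we find
\begin{equation}
\|g_j\|\equiv\sum_n|\hat g_j(n)|e^{|n|t}\le4e^{\beta+5\lambda}\sum_{n\ge0}\frac{z^n}{n!}\,\frac{\lambda^{d(n)}}{d(n)!}\,.
\end{equation}
We split the last sum in three parts.
\begin{itemize}
\item The terms with $n\le q/2$ add up to at most $\sum_n(\lambda z)^n/(n!)^2\le e^{2\sqrt{\lambda q}}$.
\item For $n=q-d$ with $0\le d<q/2$ we have $z^n/n!\le(q/z)^d\le e^d$. These terms add up to at most $e^{e\lambda}$.
\item For $n>q$ we have $z^n/n!\le(3/4)^{n-q}$. These terms add up to at most $3e^\lambda$.
\end{itemize}
Hence $\|g_j\|\le e^{C_1\sqrt q}$, with $C_1>0$ depending only on $\beta$ and $c$. This norm is submultiplicative, and $\hat g(0)\ge e^{-\beta c}$. Therefore
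\[
|\langle e^{ikq\theta_i}\rangle_A|\le e^{\beta c+cC_1\sqrt q}\,e^{-|k|qt}\,,\qquad e^{-qt}=\frac{(\beta/2)^q}{q!}\,.
\]
Inserting this in Eq.~(\ref{eq:poisson}) gives Eq.~(\ref{eq:factorial}). On a RRG only $o(N)$ vertices belong to triangles, and for them we use the estimate behind (ii).

The bounds extend to the internal energy density $u$ by convexity of $\ln Z$. If $|\ln(Z_q/Z_\infty)|\le\delta N$ for inverse temperatures in $[\beta-\sqrt\delta,\beta+\sqrt\delta]$, then
\[
u_\infty(\beta+\sqrt\delta)-2\sqrt\delta\le u_q(\beta)\le u_\infty(\beta-\sqrt\delta)+2\sqrt\delta\,.
\]

\subsection{Lower bound in the ferromagnet}

When all phases vanish, the Fourier expansion of each bond gives $Z=\sum_n\prod_{e\in\mE}I_{n_e}(\beta)$. The sum runs over integer flows $n$ whose divergence is zero in the XY model, and zero modulo $q$ in the clock model.

Fix a spanning tree. If $n$ is divergence free and $k$ is an integer flow supported on the tree, then $n+qk$ is allowed in the clock model. Its divergence determines $k$, so different pairs $(n,k)$ give different flows. Moreover, for every integer $m$,
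\[
\sum_{k\in\mathbb Z}I_{m+qk}\ge I_m+I_{|m|-q}\ge I_m\,(1+I_q/I_0)\,.
\]
Indeed, $I_{|m|-q}\ge I_q$ and $I_m\le I_0$ if $|m|\le q$, while $I_{|m|-q}\ge I_m$ otherwise. Thus $Z_q\ge Z_\infty(1+I_q/I_0)^{N-1}$, which is (iv).

\section{Convergence at zero temperature}
\label{sec:zero}

Theorem~\ref{th:pos}(i) gives $0\le e_q-e_\infty\le\pi^2c/(4q^2)$. We now turn to the matching lower bounds.

\subsection{Residual torques}

Let $\theta$ be a clock ground state, and define
\[
\tau_i=\frac{\partial\mH}{\partial\theta_i}=\sum_{j\in\partial i}\sin X_{ij}\,,\qquad h_i=\sum_{j\in\partial i}\cos X_{ij}\,.
\]
In the XY model we are free to shift each angle by $\delta_i=-\tau_i/2c$. By Eq.~(\ref{eq:taylor}) the energy changes by at most $\sum_i(\tau_i\delta_i+c\,\delta_i^2)$, and so
\begin{equation}
e_q-e_\infty\ge\frac{1}{4cN}\sum_i\tau_i^2\,.
\label{eq:gain}
\end{equation}
On the other hand, turning one clock spin by $\pm\eps$ changes the energy by $h_i(1-\cos\eps)\pm\tau_i\sin\eps$, which cannot be negative. For $c=3$ and $q\ge8$ this gives
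\begin{equation}
|\tau_i|\le3\tan(\eps/2)\le2\eps\,.
\label{eq:taumax}
\end{equation}
Our task is to show that the torques really are of order $\eps$ on a finite fraction of the sites.

\subsection{Bimodal distribution of couplings}

Let $\ell(J)$ be the smallest number of bonds with $J_{ij}\sigma_i\sigma_j=-1$, over all Ising configurations $\sigma\in\{\pm1\}^N$.

\begin{theorem}
\label{th:pm}
There is an absolute constant $a>0$ with the following property. For every $\varphi>0$ there is $q_0(\varphi)$ such that, for each $q\ge q_0(\varphi)$, a random $3$-regular graph satisfies w.h.p.
\begin{equation}
\frac{a}{q^2}\le e_q-e_\infty\le\frac{3\pi^2}{4q^2}
\label{eq:main}
\end{equation}
simultaneously for all couplings $J_{ij}=\pm1$ with $\ell(J)\ge\varphi N$. In particular, for every $p\in[1/2,1)$ and each $q\ge q_0(p)$, Eq.~(\ref{eq:main}) holds w.h.p.\ for the bimodal distribution.
\end{theorem}

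The last statement follows from the first because $\ell(J)\ge\varphi(p)N$ w.h.p., with $\varphi(p)>0$ (Appendix~\ref{app:frus}). Note that $a$ does not depend on $p$, whereas the error vanishes identically at $p=1$.

Since $e_q\ge e_{mq}$ for every positive integer $m$, it is enough to consider even $q$, at the price of a factor $4$ in $a$. For the same reason the lower bound extends to all $q\ge2$ if its constant is allowed to depend on $p$.

So let $q\ge10^4$ be even, let $\theta$ be a clock ground state, and set
\[
r=\frac1N\sum_i(\tau_i/\eps)^2\,.
\]
By Eq.~(\ref{eq:gain}) it suffices to show that $r>r_0$, for an absolute constant $r_0>0$. We will see that a small $r$ forces most spins onto a single axis, and then that such a state is incompatible with frustration. The only random events we use concern the graph, so the conclusion holds for all $J$ at once.

\subsubsection{Almost all bonds are satisfied}

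Call an edge \emph{regular} if the vertices within distance $4$ of it induce a tree. W.h.p.\ all but $o(N)$ edges are regular. We claim that
\begin{equation}
\cos X_{ij}>1/10\qquad\text{on every regular edge.}
\label{eq:sat}
\end{equation}
The mechanism is the canting instability of a frustrated bond~\cite{Villain,VKHJ}, which we need here in a form valid in an arbitrary environment.

Orient the edge so that $X=X_{ij}\in[0,\pi]$, and let $t=5/2$. On the side of $i$, shift the spins at distance $0,1,2,3$ from $i$ by
\[
\delta_v=\frac t2\,,\quad\frac t2\cdot\frac7{15}\,,\quad\frac t2\cdot\frac3{15}\,,\quad\frac t2\cdot\frac1{15}\,,
\]
respectively. On the side of $j$ use the opposite shifts. Then $X$ becomes $X+t$. On the other edges the squared differences of $\delta$ add up to
\[
2\Bigl(\frac t2\Bigr)^2\,\frac{2\cdot8^2+4\cdot4^2+8\cdot2^2+16}{15^2}=\frac{10}3\,.
\]
We apply Eq.~(\ref{eq:taylor}) to those edges. The linear terms add up to $\sum_v\tau_v\delta_v-t\sin X$, and therefore
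\[
\mH(\theta+\delta)-\mH(\theta)\le\psi(X)+\sum_v\tau_v\delta_v\,,\qquad
\psi(X)=(1-\cos t)\cos X-(t-\sin t)\sin X+\frac53\,.
\]
On $[0,\pi]$ the function $\psi$ first decreases and then increases. Its values at $\arccos(1/10)$ and at $\pi$ are $-0.045\ldots$ and $-0.134\ldots$, so $\psi(X)<-0.04$ whenever $\cos X\le1/10$.

We have $\sum_v|\delta_v|=49/6$, and hence $|\sum_v\tau_v\delta_v|\le17\eps$ by Eq.~(\ref{eq:taumax}). Rounding the $30$ shifts to multiples of $\eps$ costs at most $45\eps$. Since $62\eps<0.04$, a violation of Eq.~(\ref{eq:sat}) would produce a clock configuration of lower energy. This proves the claim.

\subsubsection{Small torques make neighboring spins almost independent}

Give each vertex the color $\alpha_i=\theta_i\bmod\pi$, which takes $q/2$ values. Choose a vertex uniformly at random, and order its three neighbors at random. Let $\alpha_0$ be the color of the vertex, let $\alpha_1,\alpha_2,\alpha_3$ be those of the neighbors, and let $\tau$ be the torque on the vertex. In this step and in the next one, probabilities and Shannon entropies $S$ refer to this choice.

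The star--edge inequality~\cite{BS}, derived in Appendix~\ref{app:rrg}, states that w.h.p.\ \emph{every} coloring of the graph with $q/2$ colors obeys
\begin{equation}
S(\alpha_0,\alpha_1,\alpha_2,\alpha_3)\ge\tfrac32\,S(\alpha_0,\alpha_1)-o(1)\,.
\label{eq:star}
\end{equation}
Let $M_1$ be the mutual information between $\alpha_0$ and $\alpha_1$. Let $M_2$ be the one between $\alpha_1$ and $\alpha_2$, given $\alpha_0$. Finally, let $D=S(\alpha_3\,|\,\alpha_0,\alpha_1,\alpha_2)$. By the chain rule, the left-hand side of Eq.~(\ref{eq:star}) equals $3S(\alpha_0)-2M_1-M_2+D$, while $S(\alpha_0,\alpha_1)=2S(\alpha_0)-M_1$. The terms $S(\alpha_0)$, which may be as large as $\ln(q/2)$, cancel. We are left with
\begin{equation}
\tfrac12M_1+M_2\le D+o(1)\,.
\label{eq:info}
\end{equation}

We now bound $D$. Let $x_l$ be the representative of $\alpha_0-\alpha_l$ in $(-\pi/2,\pi/2]$; it is a multiple of $\eps$. Suppose that the three edges of the chosen vertex are regular, which happens with probability $1-o(1)$. By Eq.~(\ref{eq:sat}) the $x_l$ are then the bond angles themselves, whatever the signs of the couplings. Thus
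\begin{equation}
\tau=\sin x_1+\sin x_2+\sin x_3\,,\qquad|x_l|<x_*\equiv\arccos(1/10)\,.
\label{eq:balance}
\end{equation}

Given $x_1$ and $x_2$, let $\hat x$ be the multiple of $\eps$ in $[-x_*,x_*]$ that minimizes $|\sin x_1+\sin x_2+\sin\hat x|$, with a fixed rule for ties. Since $x_3$ is one of the candidates, $|\sin x_3-\sin\hat x|\le2|\tau|$. The sine has slope at least $1/10$ on this interval, so the integer $n=(x_3-\hat x)/\eps$ satisfies
\[
|n|\le20|\tau|/\eps\le40\,.
\]
It follows that $\Prob(n\ne0)\le400r+o(1)$. The color $\alpha_3$ is a function of $\alpha_0,\alpha_1,\alpha_2$ and $n$. For $r\le1/800$ we obtain
\begin{equation}
D\le S(n)\le D_*(r)+o(1)\,,\qquad D_*(r)=h(400r)+400r\ln80\,,
\label{eq:fano}
\end{equation}
where $h$ is the binary entropy. The function $D_*$ is increasing in this range, vanishes as $r\to0$, and does not depend on $q$.

\subsubsection{Almost independent spins with small torques are collinear}

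Let $s_l\in\{-1,0,1\}$ be the sign of $x_l$, and let $Y=s_1s_2+s_1s_3+s_2s_3$. There are three cases.
\begin{itemize}
\item All the $s_l$ vanish, and then $Y=0$.
\item Both signs occur, and then $Y=-1$. We call $P_\pm$ the probability of this case.
\item Exactly one sign occurs, and then $Y\le3$. By Eq.~(\ref{eq:balance}), $|\tau|\ge\sin\eps\ge\eps/\sqrt2$, so this case has probability at most $2r+o(1)$.
\end{itemize}
The neighbors are exchangeable, and hence $3\,\E[s_1s_2]\le-P_\pm+6r+o(1)$.

If $\alpha_1$ and $\alpha_2$ were independent given $\alpha_0$, the mean of $s_1s_2$ would be $\E\bigl[(\E[s_1|\alpha_0])^2\bigr]\ge0$. Pinsker's inequality therefore gives $\E[s_1s_2]\ge-\sqrt{2M_2}$. Combining the two bounds,
\[
\Prob(\alpha_0\ne\alpha_1)\le P_\pm+2r+o(1)\le8r+3\sqrt{2M_2}+o(1)\,.
\]
Let $\nu$ be the law of $\alpha_0$, which is also the law of $\alpha_1$. Again by Pinsker's inequality,
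\[
\max_\alpha\nu(\alpha)\ge\sum_\alpha\nu(\alpha)^2\ge\Prob(\alpha_0=\alpha_1)-\sqrt{M_1/2}\,.
\]
Using Eqs.~(\ref{eq:info}) and~(\ref{eq:fano}) we arrive at
\begin{equation}
1-\max_\alpha\nu(\alpha)\le8r+6\sqrt{D_*(r)}+o(1)\,.
\label{eq:atom}
\end{equation}

\subsubsection{An almost collinear ground state cannot be frustrated}

In Appendix~\ref{app:rrg} we show that there is an absolute constant $b>0$ for which the following holds w.h.p.: for every set $W$ of at most $bN$ vertices, at least $|W|/2$ vertices outside $W$ have exactly one neighbor in $W$. We fix $r_0\in(0,1/800]$ such that $8r_0+6\sqrt{D_*(r_0)}<b$.

Suppose that $r\le r_0$. By Eq.~(\ref{eq:atom}), after a global rotation by a multiple of $\eps$, the transverse components $w_i=\sin\theta_i$ vanish outside a set of at most $bN$ vertices. The imaginary part of the identity $\sum_{j\in\partial v}J_{vj}e^{i\theta_j}=(h_v-i\tau_v)e^{i\theta_v}$ reads
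\begin{equation}
\sum_{j\in\partial v}J_{vj}w_j=h_vw_v-\tau_v\cos\theta_v\,,\qquad|h_v|\le3\,,\quad|\tau_v|\le2\eps\,.
\label{eq:linear}
\end{equation}

Let $W(t)=\{i:|w_i|>t\}$, and take $t\ge4\eps$. Consider a vertex $v\notin W(t/10)$ with exactly one neighbor $j$ in $W(t/10)$. Equation~(\ref{eq:linear}) gives $|w_j|\le5t/10+2\eps\le t$, so $j$ is not in $W(t)$. There are at least $|W(t/10)|/2$ such vertices $v$, and each $j$ is adjacent to at most three of them. Hence
\[
|W(t)|\le\tfrac56\,|W(t/10)|\,.
\]
Starting from $t=1/2$, we can iterate this at least $\log_{10}(q/16\pi)$ times. Since $\log_{10}(6/5)>1/13$,
\[
|W(1/2)|\le(16\pi/q)^{1/13}N\,.
\]

Outside $W(1/2)$ every angle is within $\pi/6$ of $0$ or of $\pi$. Let $\sigma_i=\pm1$ be the sign of $\cos\theta_i$, chosen arbitrarily if the cosine vanishes. On a regular edge with no endpoint in $W(1/2)$, the sign of $\cos X_{ij}$ is $J_{ij}\sigma_i\sigma_j$, and it is positive by Eq.~(\ref{eq:sat}). Consequently
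\[
\ell(J)\le3\,(16\pi/q)^{1/13}N+o(N)\,.
\]
For $q\ge16\pi(6/\varphi)^{13}$ this contradicts $\ell(J)\ge\varphi N$. So $r>r_0$, and Eq.~(\ref{eq:gain}) gives $e_q-e_\infty\ge r_0\eps^2/12$ for even $q$. This proves Theorem~\ref{th:pm}, with $a=\pi^2r_0/12$.

\subsection{Gauge glass model}

In the gauge glass the graph does not need to be random. The next result covers RRGs of every degree $c\ge3$, as well as hypercubic lattices in two or more dimensions.

\begin{theorem}
\label{th:gg}
Let $G$ have degrees at most $c$ and $|\mE|\ge(1+\eta)N$ edges, with $\eta>0$, and let $\Delta\in(0,1]$. There are $a'>0$ and $q_0$, depending only on $c$, $\eta$ and $\Delta$, such that for $q\ge q_0$
\begin{equation}
\frac{a'}{q^2}\le\E\,[e_q-e_\infty]\le\frac{\pi^2c}{4q^2}\,.
\end{equation}
\end{theorem}

The idea is that, for a finite fraction of the values of one phase, changing it by $\eps$ leaves the clock ground state unchanged. The torque then changes by about $\eps$, so it cannot be small both before and after. The argument is a discrete, one-dimensional version of the contact-set estimate for semiconcave functions.

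We fix an ordering of the clock configurations and always select the first ground state in this order. We take $q\ge8$. Choose an edge $\langle ij\rangle$ and freeze all phases except $\omega=\omega_{ij}$. As a function of $\omega$, the clock ground-state energy $Ne_q$ is $1$-Lipschitz. Let $\Omega$ be the difference between its maximum and its minimum on the circle. Whatever the actual value of $\omega$ is,
\begin{equation}
1-\cos X_{ij}\le\Omega\le2\,,
\label{eq:osc}
\end{equation}
because replacing $\omega$ by $\theta_i-\theta_j$ lowers the energy of the ground state $\theta$ by $1-\cos X_{ij}$.

Now let $\omega$ run over a grid $\omega_0+\eps\mathbb Z$ of $q$ points on the circle. Add to $\mH$ the rank of the configuration in our ordering, multiplied by a small positive constant. If the constant is small enough, the selected ground state $\theta(\omega)$ is the unique minimizer at each point of the grid. Let $F(\omega)$ be the minimum, let $X(\omega)$ be the angle on the edge, and define
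\[
\kappa(\omega)=\frac{F(\omega-\eps)-F(\omega)}{2\sin(\eps/2)}\,.
\]
Using $\theta(\omega)$ as a trial state at $\omega+\eps$ and at $\omega-\eps$, we get
\begin{equation}
\kappa(\omega+\eps)\ge\sin[X(\omega)-\eps/2]\,,\qquad\kappa(\omega)\le\sin[X(\omega)+\eps/2]\,.
\label{eq:slopes}
\end{equation}
By uniqueness, equality in the second relation implies $\theta(\omega-\eps)=\theta(\omega)$.

Set $L=(\Omega-\eps)/2\pi\le1/\pi$, and assume for the moment that $L>\eps$. The slopes sum to zero, so $\min\kappa\le0$. The ground-state energy varies by at least $\Omega-\eps$ on the grid, and $2q\sin(\eps/2)<2\pi$. Hence $\max\kappa\ge L$ if the perturbation is small enough.

The possible values of $X(\omega)$ belong to $-\omega_0+\eps\mathbb Z$. At least $L/\eps-1$ points $y$ of this set satisfy $0<y+\eps/2\le L$. For each of them the periodic sequence $\kappa$ crosses the level $\sin(y+\eps/2)$, that is, there is an $\omega$ with
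\[
\kappa(\omega+\eps)<\sin(y+\eps/2)\le\kappa(\omega)\,.
\]
Together with Eq.~(\ref{eq:slopes}) this gives, for $X=X(\omega)$,
\[
\sin(X-\eps/2)<\sin(y+\eps/2)\le\sin(X+\eps/2)\,.
\]
Comparing the outer terms shows that $\cos X>0$, so we can take $|X|<\pi/2$. Then $X\ge y+\eps$ would violate the first inequality, and $X\le y-\eps$ would violate the second. Thus $X=y$. The second relation in Eq.~(\ref{eq:slopes}) is therefore an equality, and the ground state is the same at $\omega$ and at $\omega-\eps$.

The two corresponding values of $\tau_i$ differ by
\[
\sin(y+\eps)-\sin y\ge2\sin(\eps/2)\cos(1/\pi)\ge0.9\,\eps\,,
\]
so their squares add up to at least $0.4\,\eps^2$. Different $y$ give different $\omega$, and each point of the grid is used at most twice. Summing over $y$,
\begin{equation}
\frac1q\sum_\omega\tau_i^2\ge\frac{0.2\,\eps^2}{q}\Bigl(\frac L\eps-1\Bigr)\ge\frac{\eps^2}{32}\,(L-\eps)\,.
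\end{equation}
The bound between the first and the last member is trivially true also when $L\le\eps$.

With probability $\Delta$ the phase $\omega_{ij}$ is drawn from the uniform law, which is a mixture of uniform laws on such grids. Averaging over all phases and using Eq.~(\ref{eq:osc}), we obtain for every edge
\[
\E\,\tau_i^2\ge\frac{\Delta\eps^2}{32}\left(\frac{\E[1-\cos X_{ij}]}{2\pi}-2\eps\right)\,.
\]
In Appendix~\ref{app:frus} we show that $\E\sum_{\langle ij\rangle}(1-\cos X_{ij})\ge\varphi|\mE|$ for large $q$, with $\varphi=\varphi(\eta,\Delta)>0$. We sum over the edges, noting that each vertex appears at most $c$ times. For $\eps\le\varphi/8\pi$, Eq.~(\ref{eq:gain}) then proves Theorem~\ref{th:gg}, with $a'=\pi\Delta\varphi/(128c^2)$.

\subsection{Crossover and comparison with the numerical fits}

The lower bounds survive at very low temperatures. On one side, $f_q(T)\ge e_q$. On the other side, we can use in the variational principle an XY ground state with independent noise, uniform in $[-\sqrt T,\sqrt T]$, on each angle. For $T\le1$ this gives
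\[
f_q(T)-f_\infty(T)\ge(e_q-e_\infty)-cT/6-T\ln(\pi/\sqrt T)\,.
\]
In the settings of Theorems~\ref{th:pm} and~\ref{th:gg}, the error thus remains of order $q^{-2}$ as long as $q^2T\ln(1/T)$ is below a small constant. In the opposite direction, $\Lambda\ge0.44\,q^2T/c$ for $q\le\beta c$, so by Theorem~\ref{th:pos}(ii) the error is exponentially small in $q^2T$ once this variable is large. The crossover is therefore at $T\sim q^{-2}$, up to a logarithm.

A stretched exponential can easily be mistaken for the true law at moderate $q$. The logarithmic slope of $\exp[-(q/q^*)^{1/2}]$ equals $-2$ at $q=16q^*$. With the values $q^*=0.67$--$0.79$ of Ref.~\cite{LR}, this happens at $q\approx11$--$13$.

Two differences with that work should be kept in mind. Its fits refer to the RS estimate of the energy, whereas our theorems concern the exact energy. Moreover, its gauge glass data change the law of the phases together with $q$, whereas we compare the two models on the same phases. The second difference is absent for bimodal couplings.

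\section{Conclusions}

We have bounded the error made by replacing XY spins with $q$-state clock variables, without any assumption on the structure of the low-temperature phase. At fixed $T>0$ the error on the free energy is at most $(\beta/2)^q/q!$, up to a subexponential factor, and the ferromagnet shows that this cannot be improved.

At $T=0$ the error is of order exactly $q^{-2}$, both for the $\pm J$ model on random $3$-regular graphs and for the gauge glass. This is also the order of the largest error over all temperatures. In the $\pm J$ model any positive density of negative bonds is enough, with a prefactor bounded below independently of that density. In these models, an accuracy $\delta$ on the ground-state energy per spin thus requires a number of states of order $\delta^{-1/2}$, rather than a power of $\ln(1/\delta)$.

Some questions remain open. Our constants are far from optimal, and we have not shown that $q^2(e_q-e_\infty)$ has a limit. At fixed $T>0$ we have no lower bound inside the spin glass phase. Finally, the zero-temperature lower bound for $\pm J$ couplings is proved only for $c=3$, because at larger degree the environment of a bond is too stiff for our proof of Eq.~(\ref{eq:sat}).

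\appendix

\section{Two properties of random $3$-regular graphs}
\label{app:rrg}

We work with a uniformly random pairing of the $3N$ half-edges. Any property that holds w.h.p.\ for the pairing also holds w.h.p.\ for the RRG.

\subsection{The star--edge inequality}

This is the standard first-moment derivation of the inequality in Ref.~\cite{BS}. Given a coloring, attach to each vertex the $4$-tuple formed by its own color and by the colors seen through its three half-edges. Let $\mu$ be the empirical law of these tuples. Each half-edge carries an ordered pair of colors $(\alpha,\alpha')$. Let $n_{\alpha\alpha'}=n_{\alpha'\alpha}$ be the number of half-edges with this pair, and let $\mu_2=n/3N$.

At most $e^{NS(\mu)}$ assignments of tuples have empirical law $\mu$. An assignment comes from a coloring only if every half-edge of type $(\alpha,\alpha')$ is paired with one of type $(\alpha',\alpha)$. By Stirling's formula this has probability
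\[
\frac{\prod_{\alpha<\alpha'}n_{\alpha\alpha'}!\ \prod_\alpha(n_{\alpha\alpha}-1)!!}{(3N-1)!!}=\exp\Bigl[-\frac{3N}2S(\mu_2)+O(\ln N)\Bigr]\,.
\]
At fixed $q$ there are only polynomially many laws $\mu$. By a union bound, w.h.p.\ no coloring has $S(\mu)<\frac32S(\mu_2)-N^{-1/2}$. Ordering the neighbors at random can only increase $S(\mu)$, and it gives $(\alpha_0,\alpha_1)$ the law $\mu_2$. This proves Eq.~(\ref{eq:star}).

\subsection{Unique neighbors of small sets}

Let $\mathsf e(W)$ be the number of edges inside $W$. For a given set of $s\le N/2$ vertices, the probability that $\mathsf e(W)\ge m$ is at most $2^{3s}(2s/N)^m$. Indeed, we choose $m$ of its half-edges and expose their partners one by one. The expected number of sets of size $s$ with $\mathsf e(W)\ge10s/9$ is therefore at most
\[
(eN/s)^s\,2^{3s}\,(2s/N)^{10s/9}\le\bigl[50\,(s/N)^{1/9}\bigr]^s\,.
\]
If $b>0$ is small enough, the sum over $1\le s\le3bN$ tends to zero. So w.h.p.\ $\mathsf e(W)\le10|W|/9$ whenever $|W|\le3bN$.

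Now let $|W|\le bN$. Let $B$ be the set of outside vertices with at least two neighbors in $W$, and let $m$ be the number of edges between $W$ and $B$. Then $|B|\le m/2\le3|W|/2$. The bound applied to $W\cup B$ gives
\[
\mathsf e(W)+m\le\tfrac{10}9\bigl(|W|+m/2\bigr)\,,\qquad\text{that is,}\qquad m\le\tfrac52|W|-\tfrac94\mathsf e(W)\,.
\]
The number of outside vertices with exactly one neighbor in $W$ is thus $3|W|-2\mathsf e(W)-m\ge|W|/2$.

\section{Any amount of disorder gives extensive frustration}
\label{app:frus}

In both models we first treat the unbiased case by counting, and then reach weak disorder by subadditivity.

\subsection{Bimodal couplings}

Let $G$ be $3$-regular, so that $N=2|\mE|/3$. For $p=1/2$, a union bound over Ising configurations gives
\[
\Prob\bigl(\ell\le|\mE|/20\bigr)\le\exp\bigl\{-|\mE|\,[\tfrac13\ln2-h(1/20)]\bigr\}\,.
\]
This tends to zero because $h(1/20)<0.2<\frac13\ln2$. Hence $\E\ell\ge|\mE|/21$ for large $N$.

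Multiplying Ising configurations shows that $\ell(JJ')\le\ell(J)+\ell(J')$, where the product of couplings is taken edge by edge. The product of $m$ independent samples with parameter $p$ can be made unbiased by changing, on average, a fraction $(2p-1)^m/2$ of the signs. Each change alters $\ell$ by at most one.

For $p<1$, choose $m$ with $(2p-1)^m\le1/21$. Then $m\,\E\ell\ge|\mE|/42=N/28$. By the bounded differences inequality, $\ell(J)\ge N/(30m)$ w.h.p.

\subsection{Gauge glass}

Let $K_\delta(\omega)$ be the minimum, over all XY configurations, of the number of edges with $|X_{ij}|>\delta$, where $X_{ij}\in(-\pi,\pi]$. Set
\[
\gamma=\frac{\eta}{2(1+\eta)}\,,\qquad R=\lceil20^{1/\gamma}\rceil\,,\qquad\delta_0=2\pi/R\,,
\]
and let $q\ge R$. Note that $N\le(1-2\gamma)|\mE|$.

Consider first $\Delta=1$, and suppose that $K_{\delta_0}\le\gamma|\mE|$. Rounding an optimal configuration to multiples of $\delta_0$, we get one of $R^N$ configurations, for which $|X_{ij}|\le2\delta_0$ on at least $(1-\gamma)|\mE|$ edges. For a given configuration and a given edge this has probability at most $4/R+1/q\le5/R$. Therefore
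\[
\Prob\bigl(K_{\delta_0}\le\gamma|\mE|\bigr)\le R^N2^{|\mE|}(5/R)^{(1-\gamma)|\mE|}\le(10R^{-\gamma})^{|\mE|}\le1/2\,,
\]
and $\E K_{\delta_0}\ge\gamma|\mE|/2$.

For general $\Delta>0$, adding configurations shows that
\[
K_{\delta_0}(\omega^1+\dots+\omega^m)\le\sum_{l=1}^mK_{\delta_0/m}(\omega^l)\,.
\]
The sum of $m$ independent samples is a gauge glass with parameter $1-(1-\Delta)^m$. It becomes unbiased after resampling, on average, a fraction $(1-\Delta)^m$ of the edges, and each of them alters $K_{\delta_0}$ by at most one. Choosing $m$ with $(1-\Delta)^m\le\gamma/4$, we get $\E K_{\delta_0/m}\ge\gamma|\mE|/4m$.

Every configuration satisfies $\sum_{\langle ij\rangle}(1-\cos X_{ij})\ge[1-\cos(\delta_0/m)]\,K_{\delta_0/m}$. The bound used in the proof of Theorem~\ref{th:gg} follows, with $\varphi=\gamma\,[1-\cos(\delta_0/m)]/4m$.

\begin{thebibliography}{99}
\bibitem{ML} A.~Marruzzo and L.~Leuzzi, \emph{Nonlinear XY and $p$-clock models on sparse random graphs: mode-locking transition of localized waves}, arXiv:1411.4674.
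\bibitem{LR} C.~Lupo and F.~Ricci-Tersenghi, \emph{Approximating the XY model on a random graph with a $q$-state clock model}, arXiv:1610.02014.
\bibitem{Thesis} C.~Lupo, \emph{Critical properties of disordered XY model on sparse random graphs}, Ph.D.\ thesis, arXiv:1706.08899.
\bibitem{GT} C.~Lupo and F.~Ricci-Tersenghi, \emph{Comparison of Gabay-Toulouse and de Almeida-Thouless instabilities for the spin glass XY model in a field on sparse random graphs}, arXiv:1705.01086.
\bibitem{RF} C.~Lupo, G.~Parisi, and F.~Ricci-Tersenghi, \emph{The random field XY model on sparse random graphs shows replica symmetry breaking and marginally stable ferromagnetism}, arXiv:1902.07132.
\bibitem{Soft} S.~Franz, C.~Lupo, F.~Nicoletti, G.~Parisi, and F.~Ricci-Tersenghi, \emph{Soft modes in vector spin glass models on sparse random graphs}, arXiv:2409.10312.
\bibitem{Heis} L.~M.~Del Bono, F.~Nicoletti, and F.~Ricci-Tersenghi, \emph{Analytical solution to Heisenberg spin glass models on sparse random graphs and their de Almeida-Thouless line}, arXiv:2406.16836.
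\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Commun.\ Math.\ Phys.\ \textbf{81}, 527 (1981).
\bibitem{EKO} A.~C.~D.~van Enter, C.~K\"ulske, and A.~A.~Opoku, \emph{Discrete approximations to vector spin models}, arXiv:1104.4241.
\bibitem{COR} M.~Cicalese, G.~Orlando, and M.~Ruf, \emph{The $N$-clock model: Variational analysis for fast and slow divergence rates of $N$}, arXiv:2012.09548.
\bibitem{ZH} S.~Zhang and Y.~Huang, SIAM J.\ Optim.\ \textbf{16}, 871 (2006).
\bibitem{SZY} A.~M.-C.~So, J.~Zhang, and Y.~Ye, Math.\ Program.\ \textbf{110}, 93 (2007).
\bibitem{BS} \'A.~Backhausz and B.~Szegedy, \emph{On large girth regular graphs and random processes on trees}, arXiv:1406.4420.
\bibitem{Boll} B.~Bollob\'as, European J.\ Combin.\ \textbf{1}, 311 (1980).
\bibitem{TW} L.~N.~Trefethen and J.~A.~C.~Weideman, SIAM Rev.\ \textbf{56}, 385 (2014).
\bibitem{Villain} J.~Villain, J.\ Phys.\ C \textbf{10}, 4793 (1977).
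\bibitem{VKHJ} J.~Vannimenus, S.~Kirkpatrick, F.~D.~M.~Haldane, and C.~Jayaprakash, Phys.\ Rev.\ B \textbf{39}, 4634 (1989).
\end{thebibliography}

\end{document}
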